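\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\me}{\mathrm{e}}

\begin{document}
\title{Second-Order Capacity of Block Fading Channels with Training and Feedback Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multi-antenna block Rayleigh fading link that is initially unknown to both terminals. Each feedback bit takes $\mu$ of the $L$ symbols in a coherence block. Training, coding and feedback are otherwise arbitrary. For any fixed number of receive antennas, we find the capacity to within $o(1)$ as $L$ and the number of transmit antennas $N_t$ grow at any relative speed. When $N_t\gg L/\log L$ we also find the next term. With one receive antenna, average power $\rho$ and $N_t$ proportional to $L$, the capacity in nats is
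\[
\log\frac{\rho L}{\me\mu\log_2L}-(1+o(1))\frac{\log\log L}{\sqrt{\mu\rho\log_2L}} .
\]
This expansion is attained if and only if $N_t\gg L/(\sqrt{\log L}\,\log\log L)$. We also find the beamforming capacity to second order when the number of receive antennas is proportional to $L$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} antenna array without channel reciprocity can form a beam only after the receiver has measured and described the channel. Both tasks use up the coherence time. Santipach and Honig \cite{SH10} analyzed this overhead for a block consisting of pilots, one feedback message chosen by Random Vector Quantization (RVQ), and data. For the Multi-Input Single-Output (MISO) channel with fixed $L/N_t$, their Theorem~2 gives the optimized rate
\begin{equation}\label{old}
\log(\rho N_t)-2\log\log N_t+\zeta+o(1),
\end{equation}
where $\zeta$ is located in an interval of length $\log(1+\rho)$. They left open the capacity over all schemes, the number of antennas that it requires, and precoders of higher rank.

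We answer these questions asymptotically for every fixed number $N_r$ of receive antennas. In the regime of \eqref{old}, the capacity is
\begin{equation}\label{new}
C=\log(\rho L)-\log\log L+\log\frac{\log2}{\mu}-1-(1+o(1))\sqrt{\frac{\log2}{\mu\rho}}\,\frac{\log\log L}{\sqrt{\log L}} .
\end{equation}
The converse allows nonlinear codes, adaptive training, and any number of feedback rounds of variable length. A rate of $\log L-\log\log L+O(1)$ already follows by applying \cite[Theorem~1]{SH10} to only $L/\log L$ antennas. The new parts of \eqref{new} are thus the converse, the constant and the last term.

The constant is achieved by forming a coarse beam first, so that later pilots can carry data. The last term is the cost of training energy. It is achieved by feeding back a decreasing chain of subspaces, each trained more accurately than the one before. A matrix martingale inequality shows that no scheme pays less. For Multi-Input Multi-Output (MIMO) beamforming with $N_r$ proportional to $L$, we show that the loss of $\log\log N_t$ in \cite[Theorem~3]{SH10} does not occur, and we determine the gain due to feedback.

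The closest converse that we know is due to Chen \cite{Chen}. It concerns the MISO channel with free output feedback, and determines the coefficient of $\log N_t$ under a fourth-moment constraint. Kramer \cite{Kra14,Kra23} expresses the capacity with in-block feedback as an optimization over adaptive codewords. Our schemes combine several known ideas: random codebooks of vectors and subspaces \cite{SH09,Dai}, superposition of pilots and data (e.g., \cite{Jiang}), training interleaved with feedback \cite{AS,KZJ}, and measurements concentrated on a shrinking set of candidates \cite{HCN}. The converse uses the duality bound \cite{LM}. Its martingale inequality is a matrix relative of the reverse $L\log L$ inequality \cite{Gundy}, and is proved by Burkholder's method of special functions \cite{Burk}.

Section~\ref{model} gives the model. Sections~\ref{fixed} and~\ref{mimo} treat fixed and growing $N_r$, and Section~\ref{concl} concludes. All proofs are in the Appendix.

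\section{System Model}\label{model}

\subsection{Channel and Feedback}
The $t$th forward symbol of a block is received as
\[
y_t=Hx_t+z_t .
\]
The $N_r\times N_t$ matrix $H$ and the noise vectors $z_t$ have independent $\CN(0,1)$ entries, drawn anew in each block. A block contains $D$ forward symbols and $B$ noiseless feedback bits, in any order, with
\[
D+\mu B\le L .
\]
The terminals share common randomness. This randomness and the earlier feedback bits determine whether a forward symbol, a feedback bit or the end of the block comes next. Thus $D$ and $B$ may be random, but timing carries no free feedback. Each input is an arbitrary function of the message, the common randomness and the earlier feedback. Each feedback bit is an arbitrary function of the common randomness and the earlier outputs. Codes span many blocks, and the average energy per block is at most $\rho L$.

The capacity $C$ is the supremum of achievable rates in nats per symbol period. A \emph{beamforming} scheme has $x_t=v_tb_t$, where $b_t$ is a scalar and the unit vector $v_t$ depends only on the common randomness and the earlier feedback. The capacity over these schemes is $C_{\rm bf}$.

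The parameters $\rho,\mu>0$ are fixed and $L\to\infty$. We write $f\gg g$ for $f/g\to\infty$, and ``w.h.p.'' for probability $1-O(L^{-c})$ with some $c>0$. Define
\[
\ell=\log L,\qquad \Gamma=\frac{L\log2}{\mu N_r\ell},\qquad n=\frac{N_t}{\Gamma},\qquad
\lambda=\frac{\Gamma}{\rho L},\qquad \epsilon=\sqrt\lambda\,\log\frac1\lambda .
\]

\subsection{Information Rate and Overhead}
Given a code with message $W$, choose one of its blocks uniformly at random. Let $Y=[y_1\cdots y_D]$ be its output. Let $\cH$ consist of the block index, the common randomness and the outputs of all earlier blocks. By Fano's inequality and the chain rule, $C$ is at most the supremum over codes of the \emph{information rate}
\[
\cI=I(W;Y\mid\cH)/L .
\]
Put $x_t=0$ and $y_t=z_t$ for $D<t\le L$. Let $\cF_t$ be generated by $W$, $\cH$ and the feedback bits that precede forward symbol $t+1$ (all bits of the block if $t\ge D$). Then $x_t$ is $\cF_{t-1}$-measurable. Given $\cF_0$, the filtration is finite. Define
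\[
S_t=\sum_{s\le t}x_sx_s^\dagger,\qquad \Sigma_t=(I+S_t)^{-1},\qquad R_t=\frac1{N_r}E[H^\dagger H\mid\cF_t].
\]
The martingale $R_t$ starts at $R_0=I$ and describes what the transmitter has learned.

Let $\beta=E[B](\log2)/N_r$ and $\bar d=E[D]/L$, so that
\begin{equation}\label{time}
1-\bar d\ge\beta/(\Gamma\ell).
\end{equation}
Let $\cE$ be the expected sum of the eigenvalues of $S_L$ other than the $N_r$ largest. For a general code, $\cE$ plays the role of the training energy.

\section{Fixed Number of Receive Antennas}\label{fixed}

In this section $N_r$ is fixed unless stated otherwise. Error terms in the upper bounds are uniform over codes.

\subsection{Capacity Bounds}
Let $\psi(r)=r-1-\log r$. We first separate the feedback that describes the channel from the feedback spent on estimation noise.

\begin{lemma}\label{fb}
For all $N_t,N_r,L$ and every code,
\[
\beta\ge E\tr\psi(R_L)+\omega,\qquad\text{where}\quad
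\omega=\sum_{t=1}^LE\tr\Sigma_t(R_t^{-1}-R_{t-1}^{-1})\ge0 .
\]
\end{lemma}

The proof is in Appendix~\ref{pfb}. Let $\tau=L^{1/4}$, and let $P$ project onto the eigenvectors of $R_L$ with eigenvalue above $\tau$. We measure the array gain by $G=E\tr PR_L$. With $\delta=(1+\log\tau)/\tau$ we have
\begin{equation}\label{psi}
\psi(r)\ge(1-\delta)r\quad(r>\tau),\qquad\text{and hence}\qquad(1-\delta)G\le\beta .
\end{equation}
The next inequality will show that $\omega$ and $\cE$ cannot both be small.

\begin{lemma}\label{mart}
Let $K_0,\dots,K_L$ be a positive semidefinite matrix martingale on a finite probability space. Let $aI=A_0\preceq A_1\preceq\dots\preceq A_L$ be predictable, with $a>0$. Put $q(K)=K(I+K)^{-1}K$, $c(x)=\min\{x-a,2\log(1+x)\}$, and
\[
\Omega=\sum_{t=0}^LE\tr(A_t^{-1}-A_{t+1}^{-1})q(K_t),\qquad A_{L+1}^{-1}:=0 .
\]
Then for every $\eta>0$,
\[
\frac{2\eta}{1+\eta}\log\Big(\frac1{2a}\Big)E\tr(K_L-I)_+\le\Omega+2E\tr\psi(I+K_L)+\eta^2E\tr c(A_L).
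\]
\end{lemma}

\begin{lemma}\label{trade}
Fix $\eta\in(0,1/3)$ and $\vartheta>0$. For large $L$, every code satisfies
\[
(1+o(\epsilon))\beta+\vartheta^2\lambda\cE+O(\ell)\ge G+(1-3\eta)\Big(\vartheta\epsilon G+\frac{G^2}{2N_t}\Big).
\]
\end{lemma}

\begin{lemma}\label{rate}
For $N_t\ge N_r$, every code satisfies
\begin{equation}\label{ub}
\frac{\cI}{N_r}\le\log\frac{\rho(G+L/\ell^3)}{N_r}-(1-o(\epsilon))\frac\beta\Gamma-\frac{\cE}{\rho L}+o(\epsilon).
\end{equation}
If $N_t\to\infty$ with $N_t\le L$, then also $\cI/N_r\le\log(\rho N_t/N_r)+o(1)$.
\end{lemma}

These lemmas are proved in Appendices~\ref{pmart}--\ref{prate}. The lower bound uses $J+1$ rounds of training and feedback. Round $j$ trains a subspace of dimension $M_j$ to error variance $\sigma_j$. Let $\chi(u)=\log(1+u)-u/(1+u)$.

\begin{lemma}\label{nest}
Let $L\ge M_0>\dots>M_{J+1}=N_r$ be integers with consecutive differences $M_j-M_{j+1}\ge N_r$. Let $1=\sigma_{-1}>\sigma_0>\dots>\sigma_J>0$ and $\gamma>0$, and assume $d_j:=1-\gamma/M_0-\sigma_j\ge1/L$ for $0\le j\le J$. There is a procedure on $M_0$ antennas with $T=\sum_{j=0}^JM_j$ pilots, whose pilot energy and feedback are
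\[
\cE_p=\sum_{j=0}^JM_j\Big(\frac1{\sigma_j}-\frac1{\sigma_{j-1}}\Big),\qquad
\beta=\sum_{j=0}^J\int_{M_{j+1}}^{M_j}\chi\Big(\frac{\gamma}{Md_j}\Big)dM+O((J+1)\ell).
\]
It gives both terminals a precoder $V$ with $N_r$ orthonormal columns such that, with probability $1-O((J+1)M_0^{-1/3})$,
\[
HVV^\dagger H^\dagger\succeq\big(\gamma-(J+2)M_0^{2/3}\big)I .
\]
\end{lemma}

A pilot that displaces data costs about $\ell$ nats per stream. A coarse precoder reduces this cost to $O(\log\ell)$.

\begin{lemma}\label{super}
Fix $k$, and allow any $N_r=O(L)$. Split the transmit antennas into two groups. Suppose that, using only the first group, the terminals have agreed on a matrix $V_*$ with $k$ orthonormal columns supported on that group, and that $V_*^\dagger H^\dagger HV_*\succeq(L/\ell^3)I$ w.h.p. Consider a training and feedback procedure on the second group with $T\le L$ pilots $x_t$ of fixed energies. Assume that $\max_t\|Hx_t\|\le\ell^2$ w.h.p., or that the pilots are deterministic with $\|x_t\|^2\le\ell$.

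Then the procedure can be simulated so that w.h.p.\ its outcome is unchanged and the receiver recovers $k\ell-O(\log\ell)$ nats of uniform data from every pilot. The simulation takes $k$ extra symbols, multiplies the pilot energy by $1+O(1/\ell)$, and uses $O(L/\ell^3)$ further energy. For $k=1$ it is a beamforming scheme.
\end{lemma}

The proofs are in Appendices~\ref{pnest} and~\ref{psuper}.

\subsection{Asymptotic Behavior}
Let $g(n)=(1+n)\log(1+n)-n\log n$.

\begin{theorem}\label{first}
Fix $N_r$. As $L,N_t\to\infty$ at any relative speed,
\[
\frac C{N_r}=\log\frac{\rho N_t}{N_r}-g\Big(\frac{\mu N_rN_t\log_2L}{L}\Big)+o(1).
\]
\end{theorem}

The argument of $g$ is $n$. Hence the overhead is negligible when $N_t\ll L/\log L$, and the capacity saturates when $N_t\gg L/\log L$. Our main result refines the second regime.

\begin{theorem}\label{second}
Fix $N_r$. If $N_t\gg L/\log L$, then
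\begin{equation}\label{main}
\frac C{N_r}=\log\frac{\rho\Gamma}{\me N_r}-(1+o(1))\Big(\epsilon+\frac{\Gamma}{2N_t}\Big),
\qquad\epsilon\sim\frac{\log\log L}{\sqrt{\mu\rho N_r\log_2L}} .
\end{equation}
If moreover $\Gamma/N_t=O(\epsilon)$, then all codes with $\cI\ge C-o(\epsilon)$ satisfy
\begin{equation}\label{opt}
\frac{\mu E[B]}L\sim\frac1{\log L},\qquad\frac{\cE}{\rho L}\sim\frac\epsilon2 .
\end{equation}
For $N_r=1$, \eqref{main} also holds for $C_{\rm bf}$.
\end{theorem}

Both theorems are proved in Appendix~\ref{pmain}. Taking $N_r=1$ and $N_t$ proportional to $L$ gives \eqref{new}. The feedback fraction in \eqref{opt} agrees with \cite{SH10}, but the useful number of antennas is larger than the $L/\log L$ found there. By the two theorems, $C$ is within $o(\epsilon)$ of its supremum over $N_t$ if and only if
\[
N_t\gg\frac{L}{\sqrt{\log L}\,\log\log L}.
\]

\section{Growing Number of Receive Antennas}\label{mimo}

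We now let $N_r$ grow and restrict the transmitter to beamforming, as in \cite[Section~IV]{SH10}. Here $\Gamma$ has order $1/\ell$.

\begin{theorem}\label{third}
Suppose that $N_r/L$ tends to a positive constant and $N_t\ge L/\log L$. Then
\[
C_{\rm bf}=\log(\rho N_r)+(1+o(1))\frac{L\log2}{2\mu N_r\log L}.
\]
All beamforming codes with $\cI\ge C_{\rm bf}-o(1/\log L)$ satisfy $E[B]\sim L^2\log2/(2\mu^2N_r\log^2L)$.
\end{theorem}

The proof is in Appendix~\ref{pthird}. The feedback length agrees with \cite[Theorem~3]{SH10}, but the rate is larger by $\log\log N_t+O(1)$. It also exceeds the MIMO upper bound in \cite{SH10}. That bound assigns energy $\sigma_w^2$, the error variance per entry, to the estimation error along the beam, whereas the error vector has $N_r$ entries.

Theorems~\ref{first} and~\ref{third} remain true under the per-symbol constraint $E\|x_t\|^2\le\rho$ of \cite{SH10}. To see this, split each pilot in their proofs into repetitions of energy at most $\rho/2$. This multiplies $T$ by $O(\log\ell)$ and adds $O(L/\ell^3)$ symbols for the reference pilots. Both changes are absorbed by the error terms.

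\section{Conclusions}\label{concl}

With a fixed number of receive antennas and sufficiently many transmit antennas, feedback time determines the capacity up to $o(1)$, and training energy determines the next term. The expansions are in powers of $\log L$ and are not meant as numerical approximations for short blocks. We have not determined the term corresponding to $\epsilon$ under a per-symbol power constraint, or the capacity without a rank constraint when $N_r$ grows with $L$.

\appendix

\subsection{Proof of Lemma~\ref{fb}}\label{pfb}
For a fixed Hermitian $\Delta$, write $\langle X,X'\rangle=\tr X\Delta X'\Delta$. This symmetric bilinear form is nonnegative when $X,X'\succeq0$. The second derivatives of $-\log\det R$ and $\tr\Sigma R^{-1}$ in direction $\Delta$ are, respectively,
\begin{equation}\label{hess}
\langle R^{-1},R^{-1}\rangle\qquad\text{and}\qquad2\langle R^{-1}\Sigma R^{-1},R^{-1}\rangle .
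\end{equation}
For $R\succ\Sigma\succeq0$ we have $(R-\Sigma)^{-1}\succeq R^{-1}+R^{-1}\Sigma R^{-1}$. Hence
\begin{equation}\label{cvx}
R\mapsto-\log\det(R-\Sigma)+\log\det R-\tr\Sigma R^{-1}\quad\text{is convex on }R\succ\Sigma .
\end{equation}

Condition on $\cF_0$; we average over it at the end. Each input is then a function of earlier outputs, so the Gaussian update formulas apply (see \cite[Lemma~1]{Chen}). Given $y_1,\dots,y_t$, the rows of $H$ are independent Gaussian vectors with covariance $\Sigma_t$, and $H$ has mean $\hat H_t=\sum_{s\le t}\xi_su_s^\dagger$, where
\[
u_s=\frac{\Sigma_{s-1}x_s}{\sqrt{1+x_s^\dagger\Sigma_{s-1}x_s}},\qquad
\xi_s=\frac{y_s-\hat H_{s-1}x_s}{\sqrt{1+x_s^\dagger\Sigma_{s-1}x_s}} .
\]
The innovation matrix $\xi=[\xi_1\cdots\xi_L]$ has independent $\CN(0,1)$ entries. Let $\Xi_t=E[\xi^\dagger\xi\mid\cF_t]/N_r$, a positive definite martingale with $\Xi_0=I$. The possible feedback strings form a prefix-free set, so the entropy of the feedback is at most $N_r\beta$. This entropy is at least the mutual information between the feedback and $\xi$. The Gaussian maximum entropy bound therefore gives
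\begin{equation}\label{chain}
\beta\ge-E\log\det\Xi_L=\sum_tE\,\mathsf D(\Xi_t\|\Xi_{t-1}).
\end{equation}
Here $\mathsf D(X\|X')=\tr(X'^{-1}X-I)-\log\det X'^{-1}X$ is the divergence between centered complex Gaussian laws. The trace terms have mean zero by the martingale property.

Let $U_t=[u_1\cdots u_t\ 0\cdots0]$. Both $U_t$ and $\Sigma_t$ are $\cF_{t-1}$-measurable, and $\cF_t$ is determined by $y_1,\dots,y_t$. Thus
\[
R_t=\Sigma_t+U_t\Xi_tU_t^\dagger,\qquad R_{t-1}=\Sigma_t+U_t\Xi_{t-1}U_t^\dagger .
\]
Fix $s\in(0,1)$. Apply data processing to multiplication by $U_t$ followed by addition of $\CN(0,(1-s)\Sigma_t)$ noise, and then apply Jensen's inequality to \eqref{cvx}:
\begin{align*}
E\,\mathsf D(\Xi_t\|\Xi_{t-1})&\ge E[\log\det(R_{t-1}-s\Sigma_t)-\log\det(R_t-s\Sigma_t)]\\
&\ge E[\log\det R_{t-1}-\log\det R_t+s\tr\Sigma_t(R_t^{-1}-R_{t-1}^{-1})].
\end{align*}
Insert this in \eqref{chain} and let $s\to1$. Since $ER_L=I$, we have $-E\log\det R_L=E\tr\psi(R_L)$. Finally, operator convexity of the inverse gives
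\begin{equation}\label{sub}
E[R_t^{-1}\mid\cF_{t-1}]\succeq R_{t-1}^{-1},
\end{equation}
so $\omega\ge0$.

\subsection{Proof of Lemma~\ref{mart}}\label{pmart}
Define
\[
\phi(x)=\log\frac{1+a}a-\int_0^1\frac{dz}{x+z},\qquad F(x)=\int_a^x\phi,\qquad
\Phi(A,K)=\tr[F(A+K)-F(A)].
\]
The integral formula shows that $\phi$ is operator monotone and operator concave. Also $\phi(a)=0$. We move from $(A_{t-1},K_{t-1})$ to $(A_t,K_{t-1})$ and then to $(A_t,K_t)$, and bound the two kinds of increments of $\Phi$ separately.

\emph{Increments in $K$.} Put $M=A+K$ and $R=I+K$. For $x,y>0$, the Cauchy--Schwarz and arithmetic--geometric mean inequalities give
\[
\int_0^1\frac{dz}{(x+z)(y+z)}\le\frac1{\sqrt{x(1+x)y(1+y)}}\le\frac12\Big(\frac1{x(1+y)}+\frac1{y(1+x)}\Big).
\]
Working in an eigenbasis of $M$, we bound the second derivative of $\Phi$ in $K$ by
\[
\int_0^1\langle(M+zI)^{-1},(M+zI)^{-1}\rangle\,dz\le\langle M^{-1},(I+M)^{-1}\rangle\le\langle M^{-1},R^{-1}\rangle .
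\]
The Schur complement of
$\left[\begin{smallmatrix}A&I\\I&A^{-1}\end{smallmatrix}\right]+\left[\begin{smallmatrix}K&K\\K&K\end{smallmatrix}\right]\succeq0$
shows that $RM^{-1}R\preceq A^{-1}+K$. Hence $M^{-1}\preceq R^{-1}A^{-1}R^{-1}+R^{-1}$. Since $q(K)=R-2I+R^{-1}$, it follows from \eqref{hess} that
\[
K\mapsto\tfrac12\tr A^{-1}q(K)+\tr\psi(I+K)-\Phi(A,K)
\]
is convex on $K\succeq0$. For $A=aI$ its value and gradient vanish at $K=0$, so it is nonnegative. Jensen's inequality and summation by parts now give
\begin{equation}\label{Kstep}
E\Phi(A_0,K_0)+\sum_{t=1}^LE[\Phi(A_t,K_t)-\Phi(A_t,K_{t-1})]\le\tfrac12\Omega+E\tr\psi(I+K_L).
\end{equation}

\emph{Increments in $A$.} Fix $K\succeq0$ and move $A$ along a segment with velocity $\dot A\succeq0$. Then
\begin{equation}\label{mono}
\dot\Phi=\tr[\phi(A+K)-\phi(A)]\dot A\ge0 .
\end{equation}
Let $\theta=1+\eta$. Operator concavity gives $\phi(A+K)\preceq\phi(\theta A)+\mathrm D\phi(\theta A)[K-\eta A]$. The derivative $\mathrm D\phi(\theta A)$ is self-adjoint for the trace inner product, so
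\[
\dot\Phi\le\tr\kappa(A)\dot A+\theta^{-1}\tr K\,(\phi(\theta A))^{\textstyle\cdot},
\]
where
\[
\kappa(x)=\phi(\theta x)-\phi(x)-\eta x\phi'(\theta x)=\int_x^{\theta x}(u-x)|\phi''(u)|\,du
\le\frac{\eta^2}2x^2|\phi''(x)|=\frac{\eta^2}2\,\frac{1+2x}{(1+x)^2}.
\]
In particular $\int_a^x\kappa\le\eta^2c(x)/2$. Integrate from $A_{t-1}$ to $A_t$ with $K=K_{t-1}$. Since $A_t$ is predictable, $K_{t-1}$ may be replaced by $K_L$ in the expectation of the resulting bound. The sum over $t$ telescopes:
\begin{align}
\sum_{t=1}^LE[\Phi(A_t,K_{t-1})-\Phi(A_{t-1},K_{t-1})]
&\le\frac{\eta^2}2E\tr c(A_L)+\theta^{-1}E\tr K_L[\phi(\theta A_L)-\phi(\theta a)I]\nonumber\\
&\le\frac{\eta^2}2E\tr c(A_L)+\theta^{-1}E\Phi(A_L,K_L).\label{Astep}
\end{align}
The last step uses $\theta\phi'(\theta x)\le\phi'(x)$, and then $\tr K\phi(A)\le\Phi(A,K)$, which holds because $\tr F$ is convex.

Adding \eqref{Kstep} and \eqref{Astep} bounds $2(1-\theta^{-1})E\Phi(A_L,K_L)$ by the right side of the lemma. By \eqref{mono}, $\Phi(A_L,K_L)\ge\tr F(aI+K_L)$. Finally, $F(a+x)\ge(x-1)_+\phi(a+1)$ for $x\ge0$, and $\phi(a+1)\ge\log(1/(2a))$.

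\subsection{Proof of Lemma~\ref{trade}}\label{ptrade}
Apply Lemma~\ref{mart}, conditionally on $\cF_0$, to
\[
K_t=E[(R_L-I)_+\mid\cF_t],\qquad A_t=\alpha(pI+S_t),\qquad\alpha=\vartheta\sqrt\lambda/\eta,\quad p=2/\eta^2 .
\]
Let $Z_t=E[(I-R_L)_+\mid\cF_t]$ and $\zeta=E\tr Z_L^2$. Then $K_t=R_t-I+Z_t$, and $I+K_t$ dominates both $R_t$ and $I$. Therefore
\[
q(K_t)\preceq(1+\eta)(R_t-2I+R_t^{-1})+(1+\eta^{-1})Z_t^2 .
\]
Insert this in $\Omega$. For the first term, sum by parts and use \eqref{sub} and $\alpha A_t^{-1}\preceq\Sigma_t$. For the second, use $Z_t^2\preceq E[Z_L^2\mid\cF_t]$ and the fact that the $\cF_t$-measurable weights $\alpha(A_t^{-1}-A_{t+1}^{-1})\succeq0$ sum to $I/p$. This gives
\[
\alpha\Omega\le(1+\eta)(\omega+\eta\zeta/2).
\]
Next, $E\tr\psi(I+K_L)\le\beta$ by Lemma~\ref{fb}, and $E\tr(K_L-I)_+\ge(1-\delta)G$. Use the logarithmic bound on $c$ for the $N_r$ largest eigenvalues of $A_L$ and the linear bound for the rest. Since $E\tr S_L\le\rho L$, we get $E\tr c(A_L)\le\alpha\cE+O(\ell)$. Also $2\eta\alpha\log(1/(2\alpha p))\sim\vartheta\epsilon$. Multiplying Lemma~\ref{mart} by $\alpha/(1+\eta)$ thus yields, for large $L$,
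\begin{equation}\label{t1}
\omega+\eta\zeta/2+2\alpha\beta+\vartheta^2\lambda\cE+O(\ell)\ge(1-2\eta)\vartheta\epsilon G .
\end{equation}
Since $\psi(r)\ge(1-r)^2/2$ for $r\le1$, Lemma~\ref{fb} and \eqref{psi} give
\begin{equation}\label{t2}
\beta\ge(1-\delta)G+\zeta/2+\omega .
\end{equation}
Finally, $ER_L=I$ implies $E\tr Z_L=E\tr K_L\ge(1-\delta)G$, so $\zeta\ge(1-\delta)^2G^2/N_t$. Add \eqref{t1} and \eqref{t2}, and note that $\alpha$ and $\delta$ are $o(\epsilon)$.

\subsection{Proof of Lemma~\ref{rate}}\label{prate}
Consider the positive definite $N_r\times N_r$ matrices $Q$ with Gaussian integer entries. There are $O(i^{N_r^2-1})$ with trace $i$, so we may give them probabilities proportional to $(\tr Q)^{-N_r^2-1}$. Form the corresponding mixture of i.i.d.\ $\CN(0,Q)$ output sequences. Given $\cH$, the length $D$ is a bounded stopping time of the outputs, so the mixture induces a law for $Y$. Compare the law of $Y$ given $(W,H,\cH)$ with this law, and use $E\sum_{t\le D}\|z_t\|^2=N_rE[D]$. A mixture density is at least each of its weighted terms. Hence, for any random choice of $Q$,
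\begin{equation}\label{dual}
L\cI\le I(W,H;Y\mid\cH)\le E\big[D\log\det Q+\tr Y^\dagger Q^{-1}Y-N_rD+O(1+\log\tr Q)\big].
\end{equation}

Let $m\ge2N_r$, $u>0$ and $Q_0=HPS_LPH^\dagger/L$. By rounding, choose $Q$ with $Q_0+mI\preceq Q\preceq Q_0+2mI$. With $X=[x_1\cdots x_D]$, we have $\|Q^{-1/2}HPX\|_F^2\le N_rL$ and $E\|H(I-P)X\|_F^2\le N_r\tau\rho L$. Minkowski's inequality gives, when $1+\tau\le m$,
\[
E\tr Y^\dagger Q^{-1}Y\le N_rL\big(1+O(\sqrt{(1+\tau)/m})\big).
\]
Let $h_i$ and $s_i$ be the eigenvalues of $HPH^\dagger$ and $S_L$ in decreasing order. By Horn's inequality \cite{Bhatia}, the eigenvalues of $Q_0$ are weakly log-majorized by $(h_is_i/L)_{i\le N_r}$. Since $x\mapsto\log(2m+\me^x)$ is increasing and convex,
\[
\det Q\le\prod_{i\le N_r}\Big(2m+\frac{h_is_i}L\Big)\le\prod_{i\le N_r}(h_i+u)\Big(\frac{s_i}L+\frac{2m}u\Big)\le(ab)^{N_r},
\]
where $a$ and $b$ are the arithmetic means over $i$ of the two factors. Their expectations satisfy
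\[
\bar a=G+u,\qquad\bar b\le(\rho-\cE/L)/N_r+2m/u .
\]
From $\log x\le x-1$ and $D\le L$ we get $E[(D/L)\log(a/\bar a)]\le1-\bar d$, and likewise for $b$. Also $\tr Q\le N_r\det Q$. So \eqref{dual} gives, for any $\Lambda\ge\max\{3,\log\bar a\bar b\}$,
\[
\cI/N_r\le\Lambda-(1-\bar d)(\Lambda-3)+O\big(\sqrt{(1+\tau)/m}+\Lambda/L\big).
\]

Take $m=L^{3/4}$ and $u=L/\ell^3$. We may choose
\[
\Lambda=\log\frac{\rho(G+u)}{N_r}-\frac{\cE}{\rho L}+O(m/u).
\]
This is $\ell+O(\log\ell)$, because $G=O(L)$ by \eqref{psi}. Now \eqref{time} gives \eqref{ub}. For the second assertion, repeat the argument with $P=I$, with $0$ and $N_t$ in place of $\tau$ and $G$, and with $m=N_t^{1/3}$ and $u=N_t^{2/3}$.

\subsection{Proof of Lemma~\ref{nest}}\label{pnest}
Let $\cV_0$ be spanned by the $M_0$ antennas, and let $P_j$ project onto the subspace $\cV_j$ used in round $j$. In that round the transmitter sends each vector of a uniformly random orthonormal basis of $\cV_j$ with energy $1/\sigma_j-1/\sigma_{j-1}$. The receiver computes the conditional mean $\hat H_j$ of $H$ and $Q_j=\hat H_jP_j\hat H_j^\dagger$. The terminals share a codebook of independent uniform subspaces of $\cV_j$ of dimension $M_{j+1}$. The receiver feeds back the index of a subspace $\cV_{j+1}$ with
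\begin{equation}\label{sel}
\hat H_jP_{j+1}\hat H_j^\dagger\succeq\nu Q_j,\qquad\nu=\frac{\gamma+M_{j+1}d_j}{\gamma+M_jd_j},
\end{equation}
or the first index if there is none.

Write $M=M_j$ and $M'=M_{j+1}$. For one codeword, $X=Q_j^{-1/2}\hat H_jP_{j+1}\hat H_j^\dagger Q_j^{-1/2}$ has the complex matrix beta law \cite{James}. That is, its density on $0\prec X\prec I$ is proportional to $\det f(X)$, where $f(x)=x^{M'-N_r}(1-x)^{M-M'-N_r}$. The subset $\nu I\preceq X\preceq(\nu+(1-\nu)/M)I$ has relative volume $((1-\nu)/M)^{N_r^2}\ge L^{-O(1)}$. On it, each eigenvalue satisfies $f(x)\ge\nu^{M'}(1-\nu)^{M-M'}/\me$. Moreover,
\[
\max f\le\binom{M-2N_r}{M'-N_r}^{-1}\le M^{2N_r}(M+1)\Big(\frac{M'}M\Big)^{M'}\Big(1-\frac{M'}M\Big)^{M-M'}.
\]
So one codeword satisfies \eqref{sel} with probability at least $\exp(-N_r\beta_j-O(\ell))$, where
\[
\beta_j=M'\log\frac{M'}{M\nu}+(M-M')\log\frac{M-M'}{M(1-\nu)}
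=\Big[x\log\Big(1+\frac\gamma{xd_j}\Big)\Big]_{x=M'}^{x=M}=\int_{M'}^M\chi\Big(\frac\gamma{xd_j}\Big)dx .
\]
A codebook of size $\exp(N_r\beta_j+O(\ell))$ therefore fails with probability at most $\me^{-L}$.

Because the subspaces are nested, round $j$ lowers the error covariance by $(\sigma_{j-1}-\sigma_j)P_j$. Given the past, the rows of $\hat H_j-\hat H_{j-1}$ are independent centered Gaussian vectors with this covariance, where $\hat H_{-1}=0$. Hence
\[
Q_j=\hat H_{j-1}P_j\hat H_{j-1}^\dagger+M_j(\sigma_{j-1}-\sigma_j)I+\Delta_j,\qquad
E\|\Delta_j\|_F^2=O(E\|\hat H_{j-1}\|_F^2+M_j)=O(M_0).
\]
This also holds for $j=J+1$ if we put $\sigma_{J+1}=0$ and $Q_{J+1}=HP_{J+1}H^\dagger$. By Chebyshev's inequality, with the stated probability all $\|\Delta_j\|\le M_0^{2/3}$ and no codebook fails. Induction using \eqref{sel} then gives
\[
Q_j\succeq\big(\gamma+M_j(1-\gamma/M_0-\sigma_j)-(j+1)M_0^{2/3}\big)I,\qquad0\le j\le J+1 .
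\]
Take for $V$ an orthonormal basis of $\cV_{J+1}$.

\subsection{Proof of Lemma~\ref{super}}\label{psuper}
Send each column of $V_*$ as a reference pilot of energy $L/\ell^3$. The receiver obtains $\hat H_*=HV_*+N_*$, where $N_*$ has independent $\CN(0,\ell^3/L)$ entries. Take a grid of spacing $\ell^7/\sqrt L$ in the square $\{1+(u+iv)/\ell:1\le u,v\le2\}$. It has on the order of $L/\ell^{16}$ points. Let $b_t\in\mathbb C^k$ have independent uniform entries in this grid, with first entry $b_{t1}$. In place of $x_t$, send $b_{t1}x_t+\ell^{-3}V_*b_t$. The energy is as claimed, and
\begin{equation}\label{ysup}
y_t=\ell^{-3}\hat H_*b_t+\big(b_{t1}Hx_t-\ell^{-3}N_*b_t+z_t\big).
\end{equation}

Suppose first that a genie reveals $b_t$ after symbol $t$. The receiver forms
\[
(y_t-\ell^{-3}\hat H_*b_t)/b_{t1}=Hx_t+(z_t-\ell^{-3}N_*b_t)/b_{t1}.
\]
Given the data, the noise sequences at different receive antennas are independent, Gaussian and independent of $H$. Their $T\times T$ covariance $\Upsilon$ has norm at most $(1+1/\ell)^{-2}(1+O(\ell^{-3}))<1$. The receiver adds independent Gaussian noise of covariance $I-\Upsilon$. It can do so causally by Cholesky factorization, since the leading $t\times t$ block of $\Upsilon$ depends only on $b_1,\dots,b_t$. The resulting observations have exactly the law of those in the original procedure.

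In this system, w.h.p.\ $\|N_*\|\le\ell^3$, and for every $t$ the bracket in \eqref{ysup} has a projection of norm $O(\ell^2)$ on the range of $\hat H_*$. Here we use that $z_t$ is independent of this $k$-dimensional range, as is $Hx_t$ when the pilots are deterministic. Zero forcing then estimates every $b_t$ with error $O(\ell^3\cdot\ell^2\sqrt{\ell^3/L})=o(\ell^7/\sqrt L)$, so rounding recovers it. The actual receiver uses the rounded values in place of the genie. The two systems agree until the first rounding error, and so they agree throughout w.h.p.

\subsection{Proofs of Theorems~\ref{first} and~\ref{second}}\label{pmain}

\emph{Upper bound in Theorem~\ref{first}.} If $n\le\ell^{-1/2}$, then $g(n)=o(1)$ and the second assertion of Lemma~\ref{rate} suffices. Otherwise let $w=1+1/n\le1+\sqrt\ell$. By \eqref{psi}, Lemma~\ref{fb} and $ER_L=I$,
\[
(1-\delta)wG\le E\tr\psi(wR_L)\le\beta+\Gamma-N_t\log w .
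\]
Insert this lower bound on $\beta$ in \eqref{ub}. Note that $wL/(\ell^3\Gamma)\to0$, and use
\begin{equation}\label{tan}
\log x-cx\le-\log c-1\qquad(x,c>0)
\end{equation}
with $x=G+L/\ell^3$. We obtain
\[
\frac\cI{N_r}\le\log\frac{\rho\Gamma}{N_rw}-n\log w+o(1)=\log\frac{\rho N_t}{N_r}-g(n)+o(1).
\]

\emph{Upper bound in Theorem~\ref{second}.} Divide Lemma~\ref{trade} by $\Gamma$ and use $G^2\ge2G\Gamma-\Gamma^2$:
\[
(1+o(\epsilon))\frac\beta\Gamma+\vartheta^2\frac\cE{\rho L}\ge\Big[1+(1-3\eta)\Big(\vartheta\epsilon+\frac1n\Big)\Big]\frac G\Gamma-\frac{1-3\eta}{2n}-o(\epsilon).
\]
Combine this with \eqref{ub} and \eqref{tan}. Since $n\to\infty$ and $\eta$ is arbitrary, for each fixed $\vartheta>0$ we get
\begin{equation}\label{fam}
\frac\cI{N_r}\le\log\frac{\rho\Gamma}{\me N_r}-(1-o(1))\Big(\vartheta\epsilon+\frac1{2n}\Big)-(1-\vartheta^2)\frac\cE{\rho L}.
\end{equation}
The choice $\vartheta=1$ gives the upper bound.

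\emph{A general lower bound.} Our schemes act independently on each block. The map from the data symbols of a block to its outputs and common randomness is then a memoryless channel, so its mutual information is achievable. The mutual information of independent groups of data symbols is at least the sum of their separate mutual informations.

After $V$ is chosen, fill the remaining $D'$ symbols with inputs $Vb_t$, where the $b_t$ are i.i.d.\ $\CN(0,\rho'I/N_r)$. Let $Y'$ be the corresponding outputs. Then
\begin{equation}\label{data}
I(b;Y')\ge I(b;Y'\mid HV)-I(HV;Y'\mid b)\ge D'E\log\det\Big(I+\frac{\rho'}{N_r}HVV^\dagger H^\dagger\Big)-O(\ell).
\end{equation}
The last step holds because, given $b$, the signal lies in a known space of dimension $N_r^2$, and its mean energy is polynomial in $L$.

To obtain $V_*$, apply Lemma~\ref{nest} to $M_*=\lceil L/\ell^2\rceil$ reserved antennas with $J=0$, $\sigma_0=1/2$ and $\gamma=M_*/4$. This takes time and energy $O(L/\ell^2)$. On the other antennas, run Lemma~\ref{nest} with parameters satisfying
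\[
L/\ell^2\le\gamma\le\Gamma,\qquad J=O(\log\ell),\qquad T+\beta+\cE_p=o(L),\qquad M_0/(\sigma_JM_J)=O(\ell).
\]
Given $H$ and $\cV_j$, each pilot direction in round $j$ is uniform in $\cV_j$. Hence w.h.p.\ all pilots satisfy $\|Hx_t\|^2\le\ell^2\|HP_0\|_F^2/(\sigma_JM_J)=O(\ell^3)$, and Lemma~\ref{super} applies with $k=N_r$. By Fano's inequality, the pilots contribute mutual information $N_rT(\ell-O(\log\ell))$. In \eqref{data} we can take
\[
D'=L-T-\frac{L\beta}{\Gamma\ell}-O(L/\ell^2),\qquad\rho'=\rho-(1+o(1))\frac{\cE_p}L-O(\ell^{-2}).
\]
Since $\log(\rho'\gamma/N_r)\le\ell$ for large $L$, adding the two contributions gives
\begin{equation}\label{lb}
\frac C{N_r}\ge\log\frac{\rho\gamma}{N_r}-\frac\beta\Gamma-(1+o(1))\frac{\cE_p}{\rho L}-O\Big(\frac{T\log\ell}L+\frac1\ell\Big).
\end{equation}
For $N_r=1$ this is a beamforming scheme.

\emph{Lower bound in Theorem~\ref{first}.} Take $J=0$, $\sigma_0=1/\log\ell$, $n_0=M_0/\Gamma$ and $\gamma=(1-\sigma_0)M_0/(1+n_0)$. Then $\beta\le M_0\log(1+1/n_0)+O(\ell)$, so
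\[
\log\gamma-\beta/\Gamma\ge\log M_0-g(n_0)-o(1).
\]
If $n>\ell^{-1/2}$, use \eqref{lb} with $M_0=\min\{N_t-M_*,\lceil\Gamma\log\ell\rceil\}$. The function $\log n-g(n)=-(1+n)\log(1+1/n)$ is $1$-Lipschitz in $\log n$ and converges as $n\to\infty$. Replacing $M_0$ by $N_t$ therefore changes the bound by $o(1)$.

If $n\le\ell^{-1/2}$, take $M_0=N_t$ and use ordinary pilots followed by \eqref{data}. The pilots take a fraction $O(\ell^{-3/2})$ of the time and $o(1)$ of the energy. The error term and the failure probability in Lemma~\ref{nest} cost $O(N_t^{-1/3}\log N_t)=o(1)$.

\emph{Lower bound in Theorem~\ref{second}.} Fix $\theta>1$, put $\Theta=\Gamma/\sqrt\lambda=\rho L\sqrt\lambda$, and choose
\[
\gamma=\Gamma,\qquad M_0=\min\{N_t-M_*,\lfloor\Theta/\sqrt{\log\ell}\rfloor\},\qquad
M_j=\lceil M_0\theta^{-j}\rceil,\qquad\sigma_j=M_j/\Theta\quad(0\le j\le J).
\]
Here $J$ is the first index with $M_0\theta^{-J}\le\Gamma$. Then $\sigma_0\to0$, $M_0/\Gamma\to\infty$, and the conditions for \eqref{lb} hold. Since $J\le1+\log(1/\sqrt\lambda)/\log\theta$,
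\[
e_\theta:=\sqrt\lambda\,J(\theta-1)\le(1+o(1))\frac{\theta-1}{\log\theta}\cdot\frac\epsilon2 .
\]
Round $0$ uses energy at most $\Theta$. Round $j\ge1$ uses $\Theta(1-M_j/M_{j-1})\le\Theta(\theta-1)$ for large $L$. Thus $\cE_p/(\rho L)\le e_\theta+o(\epsilon)$. Also $T=O(M_0)$, so $T\log\ell/L=O(\sqrt{\lambda\log\ell})=o(\epsilon)$.

To bound $\beta$, let $d=1-\Gamma/M_0$. The function $\chi(u)/u^2=\int_0^1s(1+us)^{-2}ds$ is decreasing and at most $1/2$. Since $d_j=d-\sigma_j$,
\[
\chi\Big(\frac\Gamma{Md_j}\Big)\le\big(1+(2+o(1))\sigma_j\big)\chi\Big(\frac\Gamma{Md}\Big),\qquad
\int_0^{M_0}\chi\Big(\frac\Gamma{Md}\Big)dM=-M_0\log d=\Gamma+(1+o(1))\frac{\Gamma^2}{2M_0}.
\]
For $j<J$, the term in $\sigma_j$ contributes at most
\[
(1+o(1))\sigma_j\Gamma^2\Big(\frac1{M_{j+1}}-\frac1{M_j}\Big)=(1+o(1))\Gamma\sqrt\lambda\,(\theta-1).
\]
For $j=J$ it contributes $O(\sigma_J\Gamma)=O(\sqrt\lambda\,\Gamma)$. Moreover $\Gamma/M_0\le(1+o(1))/n+o(\epsilon)$. Hence
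\[
\beta/\Gamma\le1+(1+o(1))/(2n)+e_\theta+o(\epsilon).
\]
Substitute in \eqref{lb}, let $L\to\infty$, and then let $\theta\to1$. This proves \eqref{main}.

\emph{Optimal overhead.} Suppose that $\cI\ge C-o(\epsilon)$ and $1/n=O(\epsilon)$. By \eqref{psi}, \eqref{ub} and \eqref{main}, the ratio $x=\beta/\Gamma$ satisfies $\log(x+o(1))-(1-o(1))x\ge-1-o(1)$. This forces $x\to1$, which is the first part of \eqref{opt}. Comparing \eqref{fam} with \eqref{main} gives $(1-\vartheta^2)\cE/(\rho L)\le(1-\vartheta)\epsilon+o(\epsilon)$. Letting $\vartheta$ approach $1$ from each side gives the second part.

\subsection{Proof of Theorem~\ref{third}}\label{pthird}

\emph{Upper bound.} Revealing $H$ to the receiver can only increase $\cI$. Given $\cH$, $H$ and the earlier outputs, the beam $v_t$ and the event $\{t\le D\}$ are known. Symbol $t$ then passes through a scalar Gaussian channel of power gain $h_t=\|Hv_t\|^2$. If $p_t$ is its conditional power, then $L\cI\le E\sum_{t\le D}\log(1+h_tp_t)$. From $1+hp\le(h+\sqrt{N_r})(p+1/\sqrt{N_r})$ we get
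\[
\log(1+hp)\le\log(\rho N_r)+(h/N_r-1)+(p/\rho-1)+O(L^{-1/2}).
\]
Now $E[h_t\mid\cF_L]\le N_r\|R_L\|$. For $r\ge1$ we have $r-1\le\sqrt{2\psi(r)}+\psi(r)$, because $\psi(1+s+s^2/2)\ge s^2/2$ for $s\ge0$. Lemma~\ref{fb} therefore gives $E(\|R_L\|-1)_+\le\sqrt{2\beta}+\beta$. With the energy constraint and \eqref{time},
\begin{align*}
\cI&\le\bar d\log(\rho N_r)+\sqrt{2\beta}+\beta+1-\bar d+O(L^{-1/2})\\
&\le\log(\rho N_r)+\sqrt{2\beta}-(1-o(1))\beta/\Gamma+O(L^{-1/2}).
\end{align*}
The maximum over $\beta$ is $\log(\rho N_r)+(1+o(1))\Gamma/2$. Coming within $o(\Gamma)$ of it requires $\beta\sim\Gamma^2/2$. This gives the stated value of $E[B]$ once the lower bound is proved.

\emph{Lower bound.} Fix $\eta\in(0,1)$. Use Lemma~\ref{super} with $k=1$ and with one antenna as $V_*$. Train $M=\lceil L/\ell^{3/2}\rceil$ other antennas with energy $\log\ell$ each. The cost in rate, from both time and energy, is $O(M\log\ell/L)=o(\Gamma)$. The error variance is $\sigma=1/(1+\log\ell)$. The estimate is $\sqrt{1-\sigma}\,\tilde H$, where $\tilde H$ is $N_r\times M$ with independent $\CN(0,1)$ entries. W.h.p., $\Delta=\tilde H^\dagger\tilde H/N_r-I$ satisfies
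\[
\|\Delta\|=O(\sqrt{M/N_r}),\qquad|\tr\Delta|\le\sqrt L,\qquad\tr\Delta^2=(1+o(1))M^2/N_r .
\]
The first is the standard deviation bound for a Gaussian sample covariance matrix \cite{Ver}. The others follow from Chebyshev's inequality, the variances being $M/N_r$ and $O(M^3/N_r^2)$.

Fix such a $\Delta$ and put $s=\Gamma N_r/M$, so that $\|s\Delta\|=O(\ell^{-1/4})$. If $z\sim\CN(0,I+s\Delta)$, then $z^\dagger\Delta z$ and $\|z\|^2$ have means $(1+o(1))\Gamma M$ and $(1+o(1))M$, and variances $O(M)$. So the event $\mathcal A=\{z^\dagger\Delta z\ge(1-\eta)\Gamma\|z\|^2\}$ has probability $1-o(1)$. The divergence of this law from $\CN(0,I)$ is
\[
\tr\psi(I+s\Delta)=(1+o(1))N_r\Gamma^2/2 .
\]
By data processing, $\mathcal A$ has probability at least $\exp(-(1+o(1))N_r\Gamma^2/2)$ under $\CN(0,I)$. An RVQ codebook with $\beta=(1+\eta)\Gamma^2/2$ therefore contains, w.h.p., a unit vector $v\in\mathcal A$, and the receiver feeds back its index. The estimation error is independent of the estimate and of $v$, so w.h.p.
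\[
\|Hv\|^2\ge N_r\big(1+(1-\sigma)(1-\eta)\Gamma\big)-L^{2/3}.
\]

Send a reference pilot of energy $L/\ell^3$ along $v$. It gives an estimate of $Hv$ with error at most $\ell^3$ w.h.p. Projecting later outputs onto this estimate yields a scalar channel of power gain at least $\|Hv\|^2-\ell^6$. Apply the scalar case of \eqref{data}, and add the data carried by the pilots as in \eqref{lb}:
\[
C_{\rm bf}\ge\log(\rho N_r)+(1-\eta)\Gamma-(1+\eta)\Gamma/2-o(\Gamma).
\]
Letting $\eta\to0$ completes the proof.

\end{document}
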